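\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VBP}{\mathsf{VBP}}
\newcommand{\VNP}{\mathsf{VNP}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\rdisc}{\widetilde{\operatorname{disc}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Lower Bounds for Unordered Set-Multilinear Branching Programs}
\author{Claude}
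\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove lower bounds for set-multilinear algebraic branching programs (smABPs) in which different paths may read the variable sets in different orders. We give an explicit polynomial $P_n\in\VBP$, of degree $2n$ in $2n^3$ variables, such that over any field, every smABP computing $P_n$ has size $n^{\Omega(\log n/\sqrt{\log\log n})}$. This exceeds the $n^{\Omega(\log n/(\log\log n)^2)}$ bound that the model inherits, for polynomials in $\VNP$, from the recent lower bounds for general circuits.

The bound follows from a trade-off that is exponential in most of its range. The \emph{type} of a node is the collection of variable sets read before reaching it. If $P_n$ is a sum of any number of smABPs, each having $n^{o(\log n/\sqrt{\log\log n})}$ distinct types, then their total size is at least $\exp(n^{1/3-o(1)})$. Chatterjee, Kush, Saraf and Shpilka (CCC 2024) proved an $\exp(\Omega(n^{1/3}))$ bound when the types of each summand form a single chain. Programs with polynomially many types are known to be out of reach of the min-partition rank method that they used.

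The proof uses the Euclidean tensor prices of OpenAI. Its main new ingredient is a bound on the price of a sum, in which the leading cost is a Gaussian width instead of the logarithm of the number of summands.
\end{abstract}

\section{Introduction}

\subsection{Background}

An \emph{algebraic branching program} (ABP) is a layered directed acyclic graph with a source, a sink, and linear forms on its edges. It computes the sum, over all source-to-sink paths, of the product of the labels on the path. Polynomials with polynomial-size ABPs form the class $\VBP$, which is contained in Valiant's classes $\VP\subseteq\VNP$ \cite{Val79}.

Nisan \cite{Nis91} proved exponential lower bounds for ABPs that read their variables in one fixed order. A long line of work has tried to allow more orders. Chatterjee, Kush, Saraf and Shpilka \cite{CKSS24} handled sums of arbitrarily many programs, each with an order of its own. Part of their motivation was a theorem of Bhargav, Dwivedi and Saxena \cite{BDS24}, by which such bounds at very low degree separate $\VBP$ from $\VNP$.

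That separation is now known. In November 2026, Anthropic and OpenAI proved $\VP\ne\VNP$, with circuit lower bounds of up to $n^{\Omega(\log n/(\log\log n)^2)}$ \cite{Cla26,OAI26b,OAI26c}; see \cite[Section 1.1]{Raz26}. Two questions about orders remain. How much freedom in the order of reading is compatible with an \emph{exponential} lower bound? And how large must a set-multilinear program be, when the order is entirely free, for a polynomial that is \emph{easy} for general ABPs? This paper makes progress on both.

\subsection{Set-Multilinear Programs and Their Types}

Fix disjoint sets of variables $X_1,\dots,X_d$. A polynomial is \emph{set-multilinear} if each of its monomials is a product of one variable from each $X_i$.

\begin{definition}[smABP]\label{def:smabp}
A \emph{set-multilinear ABP} is an ABP in which each node $v$ has a \emph{type} $I(v)\subseteq[d]$. The source has type $\emptyset$ and the sink has type $[d]$. For each edge $(v,v')$ there is an $i\notin I(v)$ such that $I(v')=I(v)\cup\{i\}$ and the label of the edge is a homogeneous linear form in $X_i$. We assume that every node lies on a source-to-sink path. The \emph{size} is the number of nodes.
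\end{definition}

An smABP is \emph{ordered} if its types form a chain, that is, if it has only $d+1$ types. The number of types measures how far a program is from being ordered. It is at most the size, so a statement that covers all numbers of types covers all smABPs.

A few extra types already give considerable power. A program whose types are the $O(d^2)$ arcs of a cycle can use exponentially many orders, and small programs of this kind can require exponentially large sums of ordered ones \cite{CKSS24}. With $\mathrm{poly}(d)$ types, a polynomial-size program can have full rank across every balanced partition of the variable sets \cite{FLSY26,Bal26}. So the min-partition rank method, on which \cite{CKSS24} rests, proves no super-polynomial bound for such programs.

\subsection{Our Results}

Let $X$ and $Y$ be $n\times n^2$ matrices of variables, and put
\[
P_n=\det(XY^{\mathsf T}).
\]
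This polynomial is set-multilinear in the $d=2n$ rows of $X$ and $Y$. It lies in $\VBP$ over every field, because the determinant does \cite{MV97}. Our main theorem trades the size of a computation of $P_n$ against its number of types.

\begin{theorem}[Size versus Types]\label{thm:main}
There is an absolute constant $C$ such that the following holds over every field, for all large $n$. Suppose that $P_n=A_1+\dots+A_t$, where the $A_r$ are smABPs of total size $s$ and each $A_r$ has at most $R$ distinct types. Then
\[
\log s\ \ge\ n^{1/3}\cdot R^{-C\sqrt{\log\log n}/\log n}.
\]
\end{theorem}

There is no restriction on $t$, and different summands may use unrelated types. We single out the two ends of the trade-off.

\begin{theorem}[Exponential Lower Bound]\label{thm:exp}
Any sum of smABPs that computes $P_n$, and in which each summand has $n^{o(\log n/\sqrt{\log\log n})}$ types, has total size at least $\exp(n^{1/3-o(1)})$.
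\end{theorem}

For ordered summands, \cite{CKSS24} obtained $\exp(\Omega(n^{1/3}))$ for a polynomial of degree $\Theta(n)$ in $\VP$, and a smaller exponent for one in $\VBP$. Theorem~\ref{thm:exp} keeps the exponent $1/3$, up to $o(1)$, while replacing a single chain by an arbitrary set system of nearly $n^{\log n}$ sets.

\begin{theorem}[Unrestricted smABPs]\label{thm:general}
Every smABP computing $P_n$ has size $n^{\Omega(\log n/\sqrt{\log\log n})}$.
\end{theorem}

Thus making an ABP set-multilinear can cost a factor of $n^{(\log n)^{1-o(1)}}$, even if no ordering is demanded. The exponent is within a factor $\sqrt{\log\log n}$ of that in Raz's $n^{\Omega(\log n)}$ bound for multilinear \emph{formulas} \cite{Raz09}.

The proof also applies to the permanent, with its rows as the variable sets.

\begin{theorem}[The Permanent]\label{thm:perm}
Over a field of characteristic other than two, every smABP for the $N\times N$ permanent has size $N^{\Omega(\log N/\sqrt{\log\log N})}$. Any sum of smABPs for it, each with $N^{o(\log N/\sqrt{\log\log N})}$ types, has total size at least $\exp(N^{1/6-o(1)})$.
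\end{theorem}

We do not obtain an exponential bound when the number of types is unrestricted. The results also do not extend to circuits, and they do not improve the known bounds for general ABPs.

\subsection{Related Work}

\paragraph{Rank methods.}
Arvind and Raja \cite{AR16} introduced the study of smABPs with few types. Their bounds need a sub-linear number of types in a layer, or a sub-linear number of ordered summands. Sums of many ordered or read-once oblivious programs are treated in \cite{RR20,GR21,BDS24,CKSS24} and, more recently, in \cite{Ord26}. For unrestricted multilinear programs the min-partition rank method gives nearly quadratic bounds \cite{AKV20}. Fabris, Limaye, Srinivasan and Yehudayoff \cite{FLSY26} showed that its power against smABPs is governed by the least size of a set system that has a balanced chain for every balanced $\pm1$ coloring. Such systems exist in polynomial size \cite{Bal26}; see also \cite{Kus26}. Our Lemma~\ref{lem:disc} shows that the picture changes when the colors are vectors.

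\paragraph{Euclidean prices.}
We use the Euclidean pricing theorem of OpenAI \cite{OAI26a,OAI26b} as a black box, in the form stated by Raz \cite[Section 4]{Raz26}. Raz used it to prove exponential lower bounds for non-commutative circuits, where the relevant types are intervals; he also reports independent proofs by Liu and by Sra. Lower bounds for general circuits and for sums of ordered programs computing the Nisan--Wigderson polynomial appear in \cite{NW26}.

The idea of lowering the price of a product by moving its factors to auxiliary points comes from \cite{OAI26b}; see \cite[Lemma 5.2]{Raz26}. The version closest to ours, with the ends of each wire at opposite unit vectors, is \cite[Lemma 2.1]{ZRL26}. The two lemmas just cited pay for a sum of $k$ terms in proportion to $\log k$. Lemma~\ref{lem:chaining} refines this step.

\subsection{Proof Overview}

\paragraph{Prices.}
Place the $d$ indices of a tensor at points of $\R^D$. The pricing theorem assigns a price to the placed tensor. An inner product of length $n$, called a \emph{wire}, costs $\log n$ times the distance between its ends. Prices add under tensor products. A sum of $k$ tensors costs at most the largest of their prices, plus $\log k$ times the mean width of the placement.

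The polynomial $P_n$ restricts to a product of wires along any matching between the rows of $X$ and the rows of $Y$. We put each index $i$ at a random point $u_i\in\{\pm e_1,\dots,\pm e_D\}$ and match opposite points. The price is then $d\log n$.

As in \cite{CKSS24}, we cut each program into many pieces, so that it becomes a sum of products. A piece that reads the index set $W$ becomes cheaper when it is moved from the origin in the direction of $\sum_{i\in W}u_i$. This typically saves about $\log n$ per piece. However, the sum rule charges at least the logarithm of the number of choices for the piece. Even for polynomially many types, this charge can exceed the saving.

\paragraph{Chaining.}
We apply the sum rule gradually. To each product we attach the vector that lists where its pieces should go, and we cluster these vectors hierarchically. We first split the sum into the coarsest clusters. Within a cluster, we move the indices part of the way to their destinations. This shrinks the placement, so the next split is cheaper. The total cost turns out to be Talagrand's chaining functional of the set of destination vectors. By the majorizing measure theorem, it is bounded by the Gaussian width of that set.

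\paragraph{Using many scales at once.}
Along a path of the program we look at windows of $\Lambda$ geometrically increasing lengths, and we let every window pull on the pieces inside it. A path can have about $R$ choices at each scale. We show that, up to small Hamming errors, a typical point of the path has only $R^{O(1)}$ choices for all $\Lambda$ scales \emph{together}. The reason is that the growth rates of Hamming balls around a fixed type multiply to at most $R$.

So if $\log R\ll D\Lambda$, no path can balance the vectors $u_i$ at most scales, and no path can correlate unusually well with a Gaussian vector. The chaining bound then gives a contradiction provided that $D\sqrt{\log D}\ll\log n$. There is room for $\Theta(\log n)$ scales, which explains the threshold $\log R\approx\log^2n/\sqrt{\log\log n}$.

\subsection{Structure of the Paper}

Section~\ref{sec:prel} states the cited tools and the restrictions of the hard polynomials. Section~\ref{sec:chaining} proves the chaining bound, and Section~\ref{sec:disc} proves the discrepancy lemma. Section~\ref{sec:lb} combines them. Two routine probabilistic estimates are proved in the appendix.

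\section{Preliminaries}\label{sec:prel}

We write $\log$ for the logarithm to base two. All norms are Euclidean. For $x,y\in(\R^D)^d$ we put $\ip{x}{y}=\sum_i\ip{x_i}{y_i}$. For $\psi\in\R^d$ we put $x(\psi)=\sum_i\psi(i)x_i$, and for $S\subseteq[d]$ we put $x(S)=x(\mathbf 1_S)$. Finally, $U_D=\{\pm e_1,\dots,\pm e_D\}\subseteq\R^D$.

\subsection{Euclidean Prices and Their Properties}

We identify a set-multilinear polynomial with its coefficient tensor, which has one index for each variable set. A \emph{placement} $p$ assigns a point $p_i\in\R^D$ to each index $i$. Several indices may share a point. A \emph{wire} of dimension $n$ is the tensor $\sum_{a=1}^nx_ay_a$. The \emph{mean width} of a finite set $S\subseteq\R^D$ is
\[
\delta(S)=\sqrt{2\pi}\ \E\max_{y\in S}\ip{g}{y},
\]
where $g$ is a standard Gaussian vector. A subset of the ball of radius $\beta$ about the origin has mean width at most $\beta\sqrt{2\pi D}$. The usual bound on a maximum of Gaussians gives
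\begin{equation}\label{eq:deltaD}
\delta_D:=\delta(U_D)\le\sqrt{4\pi\ln(2D)}.
\end{equation}

\begin{theorem}[Euclidean Pricing \cite{OAI26a,OAI26b}; see {\cite[Section 4.3]{Raz26}}]\label{thm:price}
For every field and every $D\ge1$, there is a function $H(T;p)$ of a tensor $T$ and a placement $p$ in $\R^D$ with the following properties.
\begin{enumerate}
\item The zero tensor has price $-\infty$. A nonzero tensor has finite price, and this price is $0$ if all its indices are at one point.
\item (Products) Prices add under tensor products on disjoint sets of indices.
\item (Local maps) Regard the indices at one point as a single factor. Applying a linear map to this factor does not increase the price. Factors of dimension one can be added or removed without changing it.
\item (Wires) A wire of dimension $n$ with ends at $y$ and $y'$ has price $\|y-y'\|\log n$.
\item (Sums) If $T_1,\dots,T_k$ have the same format and $S$ is the set of points of $p$, then
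\[
H(T_1+\dots+T_k;p)\le\max_jH(T_j;p)+\delta(S)\log k.
\]
\end{enumerate}
\end{theorem}

\begin{claim}[Moving Indices]\label{clm:move}
If every index of $T$ has dimension $n$, then for any placements $p$ and $p'$,
\[
H(T;p)\le H(T;p')+\log n\sum_i\|p_i-p'_i\|.
\]
\end{claim}
\begin{proof}
Place $T$ according to $p'$. For each $i$, add a wire of dimension $n$ from $p'_i$ to $p_i$, and contract its end at $p'_i$ with the $i$-th index of $T$. These contractions are local maps, and the result is $T$ placed according to $p$. Now use items 2--4.
\end{proof}

\subsection{Probabilistic Tools}

\begin{theorem}[Majorizing Measures \cite{Tal87}; see {\cite[Theorem 2.4.1]{Tal14}}]\label{thm:mm}
There is an absolute constant $K$ with the following property. Let $(z^v)_{v\in V}$ be a finite family of vectors in a Euclidean space, and let $g$ be a standard Gaussian vector in that space. Then there are partitions $\calP_0=\{V\},\calP_1,\calP_2,\dots$ of $V$, each refining the previous one, such that $|\calP_\ell|\le2^{2^\ell}$ and, for every $v\in V$,
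\[
\sum_{\ell\ge0}2^{\ell/2}\diam(\calP_\ell(v))\le K\cdot\E\max_{v'\in V}\ip{g}{z^{v'}}.
\]
Here $\calP_\ell(v)$ is the cell containing $v$, and $\diam(E)=\max_{v,v'\in E}\|z^v-z^{v'}\|$.
\end{theorem}

We also use two standard concentration facts \cite{BLM13}. The first is McDiarmid's inequality. If $f$ is a function of $d$ independent random variables, and changing one of them changes $f$ by at most $c$, then
\begin{equation}\label{eq:mcd}
\Pr[f\le\E f-\lambda]\le\exp\big(-2\lambda^2/(dc^2)\big)\qquad(\lambda>0).
\end{equation}
The second follows from Gaussian concentration. If $h_1,\dots,h_t$ are $c$-Lipschitz, then
\begin{equation}\label{eq:gauss}
\E\max_rh_r(g)\le\max_r\E h_r(g)+c\sqrt{2\ln t}.
\end{equation}

\subsection{The Hard Polynomials}

For a permutation $\pi\in S_n$, let
\[
Q_\pi=\prod_{i=1}^n\Big(\sum_{a=1}^nx_{i,a}\,y_{\pi(i),a}\Big).
\]
We number the variable sets $X_1,\dots,X_n,Y_1,\dots,Y_n$ by $1,\dots,2n$. Thus $Q_\pi$ is a product of wires of dimension $n$, where the $i$-th wire joins the indices $i$ and $n+\pi(i)$.

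\begin{claim}\label{clm:det}
For every $\pi$, setting some variables of $P_n$ to zero, and renaming the others within their rows, gives $\pm Q_\pi$.
\end{claim}
\begin{proof}
Split the $n^2$ columns into $n$ blocks of size $n$. In row $i$ of $X$ and in row $\pi(i)$ of $Y$, keep only block $i$. The only nonzero entries of $XY^{\mathsf T}$ are now at the positions $(i,\pi(i))$, and they are the factors of $Q_\pi$.
\end{proof}

\begin{claim}\label{clm:perm}
Let $N\ge n(2n+2)$ and $\pi\in S_n$. One can substitute zeros for some entries in the first $2n$ rows of the $N\times N$ permanent, and constants for all entries in the other rows, to obtain $2^{n^2}Q_\pi$.
\end{claim}
\begin{proof}
Write each row as a linear form in formal variables that index the columns and have square zero. The permanent is the coefficient of the product of all column variables in the product of the rows.

For each $i\in[n]$, take a fresh group of columns $c_1,c'_1,\dots,c_n,c'_n,w,w'$. Let row $i$ be $\sum_ax_{i,a}c_a$, and let row $n+\pi(i)$ be $\sum_ay_{\pi(i),a}c'_a$. For each $a\in[n]$, add the two constant rows $c_a+c'_a\pm(w-w')$. Their product is $2(c_ac'_a+ww')$. To cover every column of the group, exactly one value of $a$ must supply $ww'$, and the two variable rows must then supply $c_ac'_a$. So the group contributes $2^n\sum_ax_{i,a}y_{\pi(i),a}$. Fill the remaining rows and columns with an identity matrix.
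\end{proof}

\section{A Chaining Bound for Sums of Products}\label{sec:chaining}

We say that a tensor \emph{factors over} a partition of its indices if it is a tensor product of one tensor for each part. The next lemma constrains every way of writing a product of wires as a sum of such tensors.

\begin{lemma}[Chaining Lemma]\label{lem:chaining}
Let $Q$ be a product of wires of dimension $n\ge2$ on the index set $[d]$, and let $L=\log n$. Let $u\in(U_D)^d$ take opposite values at the two ends of each wire. Suppose that $Q=\sum_{v\in V}T_v$, where $T_v$ factors over a partition $\Pi_v$ of $[d]$. For each $v$, let $z^v\in(\R^D)^d$ be constant on every part of $\Pi_v$, with $\|z^v_i\|\le\beta$ for all $i$. Then
\[
\min_{v\in V}\ip{u}{z^v}\ \le\ 4K\sqrt{\frac{\delta_D}{L}}\cdot\E\max_{v\in V}\ip{g}{z^v}\ +\ \frac{11\beta\sqrt D\,\log(2|V|)}{L},
\]
where $g$ is a standard Gaussian vector in $(\R^D)^d$.
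\end{lemma}

\begin{proof}
For a tensor $T$ of the same format as $Q$, define its \emph{excess} at a placement $p$ by
\[
\Phi(T;p)=H(T;p)-L\ip{u}{p}.
\]
We first record three properties of the excess.

A wire with ends $i,i'$ has price $L\|p_i-p_{i'}\|\ge L\ip{u_i}{p_i-p_{i'}}=L(\ip{u_i}{p_i}+\ip{u_{i'}}{p_{i'}})$. Summing over the wires gives
\begin{equation}\label{eq:root}
\Phi(Q;p)\ge0\quad\text{for every placement }p.
\end{equation}
The placement $z^v$ puts each factor of $T_v$ at a single point. Hence $H(T_v;z^v)\le0$, and
\begin{equation}\label{eq:leaf}
\Phi(T_v;z^v)\le-L\ip{u}{z^v}.
\end{equation}
Finally, suppose that $p-p'=au+y$ for a scalar $a>0$. By the AM--GM inequality,
\[
\|au_i+y_i\|\le\frac{a^2+\|au_i+y_i\|^2}{2a}=\ip{u_i}{au_i+y_i}+\frac{\|y_i\|^2}{2a}.
\]
So Claim~\ref{clm:move} gives
\begin{equation}\label{eq:step}
\Phi(T;p)\le\Phi(T;p')+\frac{L\|y\|^2}{2a}.
\end{equation}

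\paragraph{The hierarchy.}
Apply Theorem~\ref{thm:mm} to the vectors $z^v$. Let $h\ge1$ be the least integer with $2^{2^h}\ge|V|$, so that $2^h\le2\log(2|V|)$. Replace $\calP_h$ by the partition into singletons and discard the later partitions. The bounds of Theorem~\ref{thm:mm} still hold.

For each level $\ell\le h$ and each cell $E\in\calP_\ell$, let $z^E$ be one of the vectors $z^v$ with $v\in E$, and put
\[
T_E=\sum_{v\in E}T_v,\qquad r_E=\sqrt{L/\delta_D}\cdot2^{-\ell/2}\diam(E),\qquad p^E=r_Eu+z^E.
\]
Cells at different levels are regarded as different, even if they are equal as sets. At level $0$ we have $T_E=Q$. At level $h$ we have $E=\{v\}$ and $p^E=z^v$.

\paragraph{Descending one level.}
Let $E\in\calP_\ell$ with $\ell<h$. Mean width is subadditive, so the set of points of $p^E$ has mean width at most $r_E\delta_D+\beta\sqrt{2\pi D}$. The cell $E$ splits into at most $2^{2^{\ell+1}}$ cells of $\calP_{\ell+1}$. By the sum rule, one of them, say $E'$, satisfies
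\begin{equation}\label{eq:split}
\Phi(T_E;p^E)\le\Phi(T_{E'};p^E)+2\sqrt{L\delta_D}\,2^{\ell/2}\diam(E)+2^{\ell+1}\beta\sqrt{2\pi D}.
\end{equation}
We next claim that
\begin{equation}\label{eq:shrink}
\Phi(T_{E'};p^E)\le\Phi(T_{E'};p^{E'})+2\sqrt{L\delta_D}\,2^{\ell/2}\diam(E).
\end{equation}
If $\diam(E)=0$, then $p^E=p^{E'}$ and there is nothing to prove. Otherwise $r_{E'}\le r_E/\sqrt2$, so $a=r_E-r_{E'}\ge r_E/4>0$. Apply \eqref{eq:step} with this $a$ and with $y=z^E-z^{E'}$, which has norm at most $\diam(E)$. The added term is at most $2L\diam(E)^2/r_E$, and this proves \eqref{eq:shrink}.

\paragraph{Conclusion.}
Start at level $0$ and apply \eqref{eq:split} and \eqref{eq:shrink} at each level, until a singleton $\{v\}$ is reached. Together with \eqref{eq:root} and \eqref{eq:leaf}, this gives
\[
0\le-L\ip{u}{z^v}+4\sqrt{L\delta_D}\sum_{\ell<h}2^{\ell/2}\diam(\calP_\ell(v))+2^{h+1}\beta\sqrt{2\pi D}.
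\]
Bound the sum by Theorem~\ref{thm:mm}, use $2^{h+1}\le4\log(2|V|)$ and $4\sqrt{2\pi}<11$, and divide by $L$.
\end{proof}

\section{Vector Discrepancy along Chains}\label{sec:disc}

Fix the constant $\Gamma=2^{44}$. Throughout this section, $d,m,D,\Lambda$ are positive integers with
\begin{equation}\label{eq:params}
D\ge8,\qquad m\ge10^7D^2,\qquad m\Gamma^\Lambda\le d^{2/3}.
\end{equation}
Put $\sigma_j=m\Gamma^j$, $q=\lfloor d/m\rfloor$ and $B=\{0,1,\dots,q-\Gamma^\Lambda\}$. Since $d^{2/3}\le d/4$, we have
\begin{equation}\label{eq:B}
m|B|\ge d/2,\qquad|B|\ge2\Gamma^\Lambda,\qquad q+1\le2|B|.
\end{equation}
Sums and products over $j$ range over the \emph{scales} $j=0,\dots,\Lambda-1$.

A \emph{chain} $\calC$ in a family $\calF\subseteq2^{[d]}$ is a sequence $S_0\subset S_1\subset\dots\subset S_q$ of members of $\calF$ with $|S_b|=bm$. For $b\in B$, its \emph{window} at scale $j$ is
\[
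W_{b,j}=S_{b+\Gamma^{j+1}}\setminus S_b,
\]
a set of size $\sigma_{j+1}$. The \emph{discrepancy} of $x\in(\R^D)^d$ along $\calC$ is
\[
\disc_\calC(x)=\frac1{|B|}\sum_{b\in B}\sum_j\frac{\|x(W_{b,j})\|}{\sqrt{\sigma_{j+1}}}.
\]
An index $i$ lies in at most $\Gamma^{j+1}$ windows at scale $j$. Its total weight in the discrepancy is therefore
\begin{equation}\label{eq:beta}
\frac1{|B|}\sum_{b,j\,:\,i\in W_{b,j}}\frac1{\sqrt{\sigma_{j+1}}}\ \le\ \sum_j\frac{\sqrt{\sigma_{j+1}}}{m|B|}\ \le\ 4d^{-2/3}=:\beta.
\end{equation}

For one fixed chain, random unit vectors have discrepancy about $\Lambda$, and Gaussian vectors have discrepancy about $\Lambda\sqrt D$. The next lemma says that choosing the chain after seeing the vectors changes these values by only a constant factor.

\begin{lemma}[Discrepancy Lemma]\label{lem:disc}
Let $\calF\subseteq2^{[d]}$ contain a chain, and suppose that $\ln|\calF|\le\rho:=D\Lambda/32$. Let $u$ be uniform in $(U_D)^d$ and let $g$ be standard Gaussian in $(\R^D)^d$. Then, with $c_0=1/20000$,
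\[
\E\min_\calC\disc_\calC(u)\ge c_0\Lambda\qquad\text{and}\qquad\E\max_\calC\disc_\calC(g)\le21\Lambda\sqrt D,
\]
where $\calC$ ranges over the chains in $\calF$.
\end{lemma}

We need two estimates, which are proved in Appendix~\ref{app}.

\begin{lemma}[Upper Tail]\label{lem:tail}
Let $x$ be either $u$ or $g/\sqrt D$, and let $\theta\ge4D^2$. For each $\tau$ in a finite set, let $\psi^\tau_0,\dots,\psi^\tau_{\Lambda-1}\in\{-1,0,1\}^d$, where $\psi_j^\tau$ has at most $2\theta\Gamma^j$ nonzero entries. Let $\omega_\tau>0$ be weights with $\sum_\tau\omega_\tau\le1$. Then
\[
\E\max_\tau\bigg(\sum_j\frac{\|x(\psi_j^\tau)\|}{\sqrt{\theta\Gamma^j}}-\frac2D\ln\frac1{\omega_\tau}\bigg)\le20\Lambda.
\]
\end{lemma}

\begin{lemma}[Small Balls]\label{lem:ball}
Let $\gamma=10^{-3}$ and $k\ge10^7D^2$, and let $u_1,\dots,u_k$ be independent and uniform in $U_D$. Then for every $y\in\R^D$,
\[
\Pr\big[\|y+u_1+\dots+u_k\|\le\gamma\sqrt k\,\big]\le e^{-D}.
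\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:disc}]
Give $\calF$ the Hamming distance $|S\triangle S'|$. Throughout the proof, $x$ stands for either $u$ or $g/\sqrt D$.

\paragraph{Step 1: Nets.}
For $0\le j\le\Lambda+1$, let $\mu_j(S)$ be the number of members of $\calF$ within distance $\sigma_j/2$ of $S$. Thus $0\le\ln\mu_j(S)\le\rho$ for $S\in\calF$.

At each scale $j$ we use a standard greedy construction. Among the members of $\calF$ not yet covered, choose a \emph{center} $P$ with $\mu_j(P)$ as large as possible. Cover every uncovered $S$ within distance $\sigma_j$ of $P$, and set $\nu_j(S)=P$. Repeat until all of $\calF$ is covered. Distinct centers are at distance more than $\sigma_j$, and every $S\in\calF$ satisfies
\begin{equation}\label{eq:net}
|S\triangle\nu_j(S)|\le\sigma_j,\qquad\mu_j(\nu_j(S))\ge\mu_j(S).
\end{equation}

\paragraph{Step 2: Rounding to the nets.}
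Let $\rdisc_\calC(x)$ be defined as $\disc_\calC(x)$ is, but with $x(W_{b,j})$ replaced by
\[
x\big(\nu_j(S_{b+\Gamma^{j+1}})\big)-x\big(\nu_j(S_b)\big).
\]
For $S\in\calF$, put $\err(S)=\sum_j\|x(S)-x(\nu_j(S))\|/\sqrt{\sigma_{j+1}}$. By the triangle inequality and \eqref{eq:B}, every chain satisfies
\[
\big|\disc_\calC(x)-\rdisc_\calC(x)\big|\le\frac1{|B|}\Big(\sum_{b\in B}\err(S_b)+\sum_{b=0}^q\err(S_b)\Big)\le3\max_{S\in\calF}\err(S).
\]

Let $\psi^S_0=\mathbf 1_S-\mathbf 1_{\nu_0(S)}$, and let $\psi^S_l=\mathbf 1_{\nu_{l-1}(S)}-\mathbf 1_{\nu_l(S)}$ for $1\le l<\Lambda$. Then $\psi_l^S$ has at most $2\sigma_l$ nonzero entries, and $\mathbf 1_S-\mathbf 1_{\nu_j(S)}=\sum_{l\le j}\psi^S_l$. Summing a geometric series gives
\[
\err(S)\le\frac2{\sqrt\Gamma}\sum_{l=0}^{\Lambda-1}\frac{\|x(\psi^S_l)\|}{\sqrt{\sigma_l}}.
\]
Apply Lemma~\ref{lem:tail} with $\theta=m$ and with uniform weights on $\calF$. The expected maximum of the last sum is at most $20\Lambda+2\rho/D\le21\Lambda$. Hence
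\begin{equation}\label{eq:round}
\E\max_\calC\big|\disc_\calC(x)-\rdisc_\calC(x)\big|\le\frac{126\Lambda}{2^{22}}\le\frac{\Lambda}{30000}.
\end{equation}

\paragraph{Step 3: Describing all scales at once.}
A \emph{sketch} is a tuple $\tau=(S,P_0,\dots,P_{\Lambda-1})$ in which $S\in\calF$ and, for each $j$, we have $P_j=\nu_j(S')$ for some $S'\in\calF$ at distance exactly $\sigma_{j+1}$ from $S$. Define
\[
\phi^\tau_j=\mathbf 1_{P_j}-\mathbf 1_{\nu_j(S)},\qquad Y_\tau(x)=\sum_j\frac{\|x(\phi_j^\tau)\|}{\sqrt{\sigma_{j+1}}},\qquad\omega_\tau=\frac1{|\calF|}\prod_j\frac{\mu_j(P_j)}{\mu_{j+2}(S)}.
\]
By \eqref{eq:net}, the support of $\phi_j^\tau$ has size between $\sigma_{j+1}-2\sigma_j$ and $\sigma_{j+1}+2\sigma_j$.

Fix $S$ and $j$. The balls of radius $\sigma_j/2$ around the possible centers $P_j$ are disjoint. They all lie within distance $\sigma_{j+1}+\frac32\sigma_j\le\sigma_{j+2}/2$ of $S$. So the numbers $\mu_j(P_j)$ sum to at most $\mu_{j+2}(S)$. It follows that $\sum_\tau\omega_\tau\le1$.

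A chain $\calC$ and a position $b\in B$ determine a sketch $\tau_b$, with $S=S_b$ and $P_j=\nu_j(S_{b+\Gamma^{j+1}})$. By definition,
\begin{equation}\label{eq:avg}
\rdisc_\calC(x)=\frac1{|B|}\sum_{b\in B}Y_{\tau_b}(x).
\end{equation}
The key point is that every chain satisfies
\begin{equation}\label{eq:entropy}
\frac1{|B|}\sum_{b\in B}\ln\frac1{\omega_{\tau_b}}\le4\rho.
\end{equation}
To see this, use \eqref{eq:net} and then shift the range of summation:
\[
\sum_{b\in B}\ln\mu_j\big(\nu_j(S_{b+\Gamma^{j+1}})\big)\ge\sum_{b\in B}\ln\mu_j(S_{b+\Gamma^{j+1}})\ge\sum_{b\in B}\ln\mu_j(S_b)-\Gamma^{j+1}\rho.
\]
Since $\sum_j\Gamma^{j+1}\le2\Gamma^\Lambda\le|B|$, the left side of \eqref{eq:entropy} is at most
\[
\ln|\calF|+\rho+\frac1{|B|}\sum_{b\in B}\sum_j\big(\ln\mu_{j+2}(S_b)-\ln\mu_j(S_b)\big).
\]
The inner sum telescopes and is at most $2\rho$. This proves \eqref{eq:entropy}.

\paragraph{Step 4: The upper bound.}
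By \eqref{eq:avg} and \eqref{eq:entropy}, every chain satisfies
\[
\rdisc_\calC(x)\le\max_\tau\Big(Y_\tau(x)-\frac2D\ln\frac1{\omega_\tau}\Big)+\frac{8\rho}D.
\]
By Lemma~\ref{lem:tail} with $\theta=m\Gamma$, the right side has expectation at most $20\Lambda+\Lambda/4$. Adding \eqref{eq:round} gives $\E\max_\calC\disc_\calC(x)\le21\Lambda$. Taking $x=g/\sqrt D$ proves the second assertion.

\paragraph{Step 5: The lower bound.}
Fix a sketch $\tau$. Call a scale $j$ \emph{bad} if $\|u(\phi^\tau_j)\|\le\gamma\sqrt{\sigma_{j+1}/2}$. The supports of $\phi_0^\tau,\dots,\phi^\tau_{j-1}$ have total size at most $4\sigma_j$. So at least $\sigma_{j+1}-6\sigma_j\ge\sigma_{j+1}/2$ indices in the support of $\phi_j^\tau$ lie outside them.

By Lemma~\ref{lem:ball}, scale $j$ is bad with probability at most $e^{-D}$, even after conditioning on the values of $u$ at all other indices. Those values determine which earlier scales are bad. So the probability that at least half of the scales are bad is at most $2^\Lambda e^{-D\Lambda/2}$. If this does not happen, then $Y_\tau(u)\ge\gamma\Lambda/3$.

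At most $e^{8\rho}=e^{D\Lambda/4}$ sketches have $\omega_\tau\ge e^{-8\rho}$. Since $D\ge8$, we have $e^{D\Lambda/4}\cdot2^\Lambda e^{-D\Lambda/2}\le1/2$. So with probability at least $1/2$, all these sketches satisfy $Y_\tau(u)\ge\gamma\Lambda/3$.

In every chain, at least half of the positions $b\in B$ have $\omega_{\tau_b}\ge e^{-8\rho}$, by \eqref{eq:entropy} and Markov's inequality. Now \eqref{eq:avg} gives
\[
\E\min_\calC\rdisc_\calC(u)\ge\frac12\cdot\frac12\cdot\frac{\gamma\Lambda}3=\frac\Lambda{12000}.
\]
Subtracting the bound in \eqref{eq:round} leaves $\Lambda/20000$.
\end{proof}

\section{Lower Bounds for Unordered Programs}\label{sec:lb}

All our theorems follow from the next lemma. It chooses a hard matching from the types alone, without reference to the edge labels.

\begin{lemma}\label{lem:main}
There is an absolute constant $C$ such that the following holds for all large $n$. Let $R\ge n$, and let $\calF_1,\dots,\calF_t\subseteq2^{[2n]}$ be families of at most $R$ sets each. Let $s\ge\max\{t,2\}$ satisfy
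\[
\log s<n^{1/3}\cdot R^{-C\sqrt{\log\log n}/\log n}.
\]
Then there is a $\pi\in S_n$ such that, over any field, $Q_\pi$ is not a sum $A_1+\dots+A_t$ of smABPs of total size at most $s$ in which the types of $A_r$ belong to $\calF_r$.
\end{lemma}

\begin{proof}
Let $d=2n$ and $L=\log n$.

\paragraph{Parameters.}
Put $D=\lfloor\varepsilon L/\sqrt{\log L}\rfloor$. By \eqref{eq:deltaD}, we can fix the absolute constant $\varepsilon\in(0,1)$ so that, for all large $n$,
\begin{equation}\label{eq:eps}
88K\sqrt{D\delta_D/L}\le c_0/4.
\end{equation}
Put $\Lambda=\lceil32\ln R/D\rceil$. Since $R\ge n$, we have $\Lambda=\Omega(\sqrt{\log L})$, which tends to infinity. Also $\Gamma^{\Lambda+1}=R^{O(1/D)}$, so we can fix $C$ such that $\Gamma^{2(\Lambda+1)}\le R^{C\sqrt{\log L}/L}$. The hypothesis now gives $1\le\log s\le d^{1/3}\Gamma^{-2(\Lambda+1)}$. In particular, $\Gamma^{\Lambda+1}\le d^{1/6}$.

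Choose $m$ so that $m\Gamma^\Lambda$ is the largest power of $\Gamma$ not exceeding $d^{2/3}$. Then $m\ge d^{2/3}\Gamma^{-(\Lambda+1)}\ge\sqrt d$. So $m$ is an integer and \eqref{eq:params} holds for large $n$. We use the notation of Section~\ref{sec:disc}, and note that
\begin{equation}\label{eq:sizes}
q\log s\le d^{2/3},\qquad\ln t\le d^{1/3}/2.
\end{equation}
We may assume that every $\calF_r$ contains a chain, since otherwise no program has its types in $\calF_r$. Lemma~\ref{lem:disc} then applies to each $\calF_r$.

\paragraph{Choosing the matching.}
Let $u$ be uniform in $(U_D)^d$, and let $f_r(u)$ be the minimum of $\disc_\calC(u)$ over the chains in $\calF_r$. By Lemma~\ref{lem:disc}, $\E f_r\ge c_0\Lambda$. By \eqref{eq:beta}, changing one $u_i$ changes $f_r$ by at most $2\beta$. So \eqref{eq:mcd} and \eqref{eq:sizes} give, for large $n$,
\[
\Pr\big[f_r(u)\le c_0\Lambda/2\text{ for some }r\big]\le t\exp\big(-c_0^2\Lambda^2d^{1/3}/128\big)\le\exp(-d^{1/3}).
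\]

The multisets $\{u_1,\dots,u_n\}$ and $\{-u_{n+1},\dots,-u_{2n}\}$ are independent and identically distributed, and each takes at most $(n+1)^{2D}$ values. They therefore coincide with probability at least $(n+1)^{-2D}$, which exceeds $\exp(-d^{1/3})$. Fix a $u$ for which they coincide and
\begin{equation}\label{eq:goodu}
f_r(u)>c_0\Lambda/2\quad\text{for all }r.
\end{equation}
Choose $\pi$ so that $u_{n+\pi(i)}=-u_i$ for all $i\in[n]$.

\paragraph{Cutting the programs.}
Suppose that $Q_\pi=A_1+\dots+A_t$ as in the statement. Let $V_r$ be the set of tuples $v=(v_0,\dots,v_q)$ of nodes of $A_r$ that lie on a common source-to-sink path and satisfy $|I(v_b)|=bm$. Here $v_0$ is the source, and we let $v_{q+1}$ be the sink. The types $S_b=I(v_b)$, for $0\le b\le q$, form a chain $\calC(v)$ in $\calF_r$.

Let $T_v$ be the product, over $1\le b\le q+1$, of the polynomials computed between $v_{b-1}$ and $v_b$. It factors over the partition $\Pi_v$ whose parts are the nonempty sets $I(v_b)\setminus I(v_{b-1})$. Every source-to-sink path determines exactly one tuple, so $A_r=\sum_{v\in V_r}T_v$. Let $V$ be the disjoint union of the $V_r$. Then $Q_\pi=\sum_{v\in V}T_v$ and $|V|\le s^q$.

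\paragraph{Choosing the destinations.}
Fix $v\in V$, and let $W_{b,j}$ be the windows of $\calC(v)$. Let $\xi_{b,j}$ be the unit vector in the direction of $u(W_{b,j})$, or zero if that vector is zero. Define
\[
z^v_i=\frac1{|B|}\sum_{b,j\,:\,i\in W_{b,j}}\frac{\xi_{b,j}}{\sqrt{\sigma_{j+1}}}.
\]
Every window is a union of parts of $\Pi_v$, so $z^v$ is constant on each part. By \eqref{eq:beta}, $\|z_i^v\|\le\beta$. Moreover,
\[
\ip{u}{z^v}=\disc_{\calC(v)}(u)>c_0\Lambda/2,\qquad\ip{g}{z^v}\le\disc_{\calC(v)}(g)\quad\text{for all }g.
\]
The first statement uses \eqref{eq:goodu}, and the second is the Cauchy--Schwarz inequality in each window.

The function $h_r(g)=\max_{v\in V_r}\ip{g}{z^v}$ is $\beta\sqrt d$-Lipschitz. By Lemma~\ref{lem:disc}, its Gaussian mean is at most $21\Lambda\sqrt D$. By \eqref{eq:gauss} and \eqref{eq:sizes},
\[
\E\max_{v\in V}\ip{g}{z^v}\le21\Lambda\sqrt D+\beta\sqrt{2d\ln t}\le21\Lambda\sqrt D+4\le22\Lambda\sqrt D.
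\]
Also $\beta\log(2|V|)\le\beta(1+q\log s)\le8$. Lemma~\ref{lem:chaining} and \eqref{eq:eps} now give
\[
\frac{c_0\Lambda}2\le88K\sqrt{\frac{D\delta_D}L}\,\Lambda+\frac{88\sqrt D}L\le\frac{c_0\Lambda}4+\frac{88}{\sqrt L}.
\]
This is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\calF_r$ be the family of types of $A_r$. It contains at least $2n+1$ sets, so $R\ge n$. Clearly $s\ge\max\{t,2\}$. Suppose that the claimed bound fails, and take $\pi$ from Lemma~\ref{lem:main}. Apply the substitution of Claim~\ref{clm:det} to each $A_r$, and correct the sign on the edges leaving the sources. This expresses $Q_\pi$ as a sum of smABPs with the same nodes and types, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:exp} and~\ref{thm:general}]
If $\log R=o(\log^2n/\sqrt{\log\log n})$, then $R^{C\sqrt{\log\log n}/\log n}=n^{o(1)}$. So Theorem~\ref{thm:main} gives Theorem~\ref{thm:exp}.

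Now suppose that a single smABP for $P_n$ has size $s$ with $\log s\le\log^2n/(6C\sqrt{\log\log n})$. Theorem~\ref{thm:main} with $R=s$ gives $\log s\ge n^{1/3}\cdot n^{-1/6}$. For large $n$ the two bounds are incompatible, which proves Theorem~\ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
Let $n=\Theta(\sqrt N)$ be the largest integer with $n(2n+2)\le N$. Suppose that the permanent is a sum of smABPs $A_r$ of total size $s$, each with at most $R$ types. Let $\calF_r$ consist of the sets $I(v)\cap[2n]$, over the nodes $v$ of $A_r$. These families do not depend on $\pi$.

For any $\pi$, apply the substitution of Claim~\ref{clm:perm}. The edges that read rows outside $[2n]$ now carry scalars, and we remove them as follows. Each source-to-sink path splits uniquely into $2n$ segments. Each segment consists of scalar edges followed by one edge that reads a row in $[2n]$, except that the last segment also includes the remaining scalar edges up to the sink. Replace all segments with the same two endpoints by one edge, labelled with the sum of their products. Then discard the unused nodes.

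The result is an smABP that is no larger than $A_r$ and has its types in $\calF_r$. Dividing by $2^{n^2}$, we obtain such a sum for every $Q_\pi$. By Lemma~\ref{lem:main}, the inequality of Theorem~\ref{thm:main} holds for $s$, $R$ and $n$. Both assertions follow as in the preceding proof.
\end{proof}

\appendix
\section{Proofs of the Probabilistic Estimates}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
For both choices of $x$, the vectors $x_i$ are independent and
\begin{equation}\label{eq:mgf}
\E\exp\ip{x_i}{y}\le\exp(\|y\|^2/D)\qquad\text{whenever }\|y\|\le1.
\end{equation}
For $x=g/\sqrt D$, the left side equals $\exp(\|y\|^2/(2D))$. For $x=u$, it equals $\frac1D\sum_a\cosh y_a\le1+\|y\|^2/D$.

Fix $\tau$, and write $Z_\tau=\sum_j\|x(\psi^\tau_j)\|/\sqrt{\theta\Gamma^j}$. Take a $\frac12$-net $\mathcal N$ of the unit sphere of $\R^D$ with $|\mathcal N|\le5^D$. Then $\|y\|\le2\max_{\xi\in\mathcal N}\ip{\xi}{y}$ for every $y$. Hence
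\[
e^{DZ_\tau/2}\le\sum_{\xi_0,\dots,\xi_{\Lambda-1}\in\mathcal N}\exp\Big(\sum_i\ip{x_i}{D\zeta_i}\Big),\qquad\text{where }\zeta_i=\sum_j\frac{\psi^\tau_j(i)\,\xi_j}{\sqrt{\theta\Gamma^j}}.
\]
If $j$ is the least scale with $\psi_j^\tau(i)\ne0$, then $\|\zeta_i\|\le2/\sqrt{\theta\Gamma^j}$. Each $j$ is the least such scale for at most $2\theta\Gamma^j$ indices $i$. Therefore $\|D\zeta_i\|\le1$ for all $i$, and $\sum_i\|\zeta_i\|^2\le8\Lambda$. By \eqref{eq:mgf},
\[
\E\,e^{DZ_\tau/2}\le5^{D\Lambda}e^{8D\Lambda}\le e^{10D\Lambda}.
\]
Jensen's inequality now gives
\[
\E\max_\tau\Big(Z_\tau-\frac2D\ln\frac1{\omega_\tau}\Big)\le\frac2D\ln\sum_\tau\omega_\tau\,\E\,e^{DZ_\tau/2}\le20\Lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
Each $u_i$ chooses a coordinate axis and, independently, a sign. By the Chernoff bound, every axis is chosen at least $k/(2D)$ times, except with probability $De^{-k/(8D)}\le e^{-2D}$. Condition on such a choice of axes. The coordinates of $w=y+\sum_iu_i$ are now independent, and each is a constant plus a sum of at least $k/(2D)$ random signs.

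Let $\lambda=\gamma\sqrt{2k/D}$. A sum of $r$ random signs takes any given value with probability at most $1/\sqrt r$, and it has at most $\lambda+1$ possible values in an interval of length $2\lambda$. So for each coordinate $a$,
\[
\Pr[|w_a|\le\lambda]\le(\lambda+1)\sqrt{2D/k}=2\gamma+\sqrt{2D/k}\le3\gamma.
\]
If $\|w\|\le\gamma\sqrt k$, then at least $D/2$ coordinates satisfy $|w_a|\le\lambda$. This has conditional probability at most $2^D(3\gamma)^{D/2}\le e^{-2D}$. The total probability is at most $2e^{-2D}\le e^{-D}$.
\end{proof}

\end{document}
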